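# Optimal trees of tangles for all orders at once

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albrechtsen proved that, for a fixed k, every efficient tree of the k-tangles of a graph can be refined so that each k-tangle lives in a part of minimum size and every other node is a covering star of at most three separations. We prove this for tangles of different orders, in particular for all maximal tangles of a graph simultaneously. As a consequence, every inessential torso of the canonical tree of all maximal tangles has branch-width at most the size of its largest adhesion set. This answers a question of Erde. We also show that distributivity cannot be dropped from the abstract version of Albrechtsen's theorem, which settles a problem left open in that work.

## 1. Introduction

### Terminology

Let G = (V,E) be a finite non-empty graph. A *separation* is an ordered pair a = (A,B) with A∪B = V and no edge between A∖B and B∖A. Its *order* is |a| = |A∩B| and its *inverse* is a\* = (B,A). We write (A,B) ≤ (C,D) if A ⊆ C and B ⊇ D. Let [a] be the set of vertices and edges of G[A]. Separations *cover* G if their sets [a] have union V∪E.

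A *tangle of order m* ≥ 1, or *m-tangle*, is a set τ of separations of order < m that contains one of a, a\* whenever |a| < m, and in which no three elements, not necessarily distinct, cover G. We write ord τ = m. Two tangles are *comparable* if one contains the other. Otherwise some separation *distinguishes* them: it lies in one and its inverse lies in the other. It does so *efficiently* if its order is minimum.

A *star* is a set σ of separations with a ≤ b\* for distinct a,b ∈ σ. Its *interior* int σ is the intersection of the sets B over (A,B) ∈ σ, with int ∅ = V. A star ρ *dominates* σ if every element of σ lies below an element of ρ; then int ρ ⊆ int σ. A star ρ ⊆ τ is *maximal in τ* if it dominates every star in τ that dominates it.

A tree-decomposition (T,(V_t)) labels each oriented edge of T by the separation it induces, with the side of the tail first. The *order* of an edge is that of its labels. The labels entering t form a star σ_t with interior V_t. A tangle τ *lives at* t if σ_t ⊆ τ. One decomposition *refines* another if it has all the labels of the other. It *distinguishes* a set of tangles (efficiently) if every two of them are (efficiently) distinguished by a label.

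### Previous results

Robertson and Seymour [11] proved that every set of pairwise incomparable tangles, of arbitrary orders, is efficiently distinguished by a tree-decomposition. Diestel, Hundertmark and Lemanczyk [9] made this decomposition canonical. These theorems do not control the sizes of the parts.

For one fixed order k, Erde [10] showed how to refine the parts in which no k-tangle lives. The strongest result of this kind is the following.

**Theorem A** (Albrechtsen [1, Theorem 1.2]). *Suppose a tree-decomposition distinguishes all k-tangles of G, and each of its labels efficiently distinguishes two of them. Then it has a refinement of adhesion < k with two properties. The star of each node at which no k-tangle lives has at most three elements and covers G. The part of each k-tangle τ has minimum size among the interiors of stars contained in τ and in no other k-tangle.*

Later work treats blocks [3] and infinite graphs [4]. The tangle structure trees of von Bergen and Diestel [6] display tangles together with certificates of non-existence, but their separations need not be nested. I know of no version of Theorem A for tangles of different orders. Erde [10, Question 11] asked whether even the branch-width of the inessential parts can be bounded in that setting.

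### New results

Call a non-empty set 𝒯 of pairwise incomparable tangles of order ≥ k **k-complete** if every tangle of order ≥ k is comparable with a member of 𝒯. The set of all k-tangles, if non-empty, is k-complete. The set of all maximal tangles is 1-complete. So is the set of tangles that are maximal among those of order at most a given bound.

A tangle θ **lies behind** a separation r if θ contains some z ≥ r\*. A star ρ ⊆ τ **isolates** τ ∈ 𝒯 if every other member of 𝒯 lies behind an element of ρ. Put

μ(τ) = min { |int ρ| : ρ isolates τ }.

If τ lives at t in *any* tree-decomposition that distinguishes 𝒯, then σ_t isolates τ, so |V_t| ≥ μ(τ).

A separation a is **linked to** τ if a ∈ τ and every b ∈ τ with b ≥ a has |b| ≥ |a|.

**Theorem 1.** *Let 𝒯 be k-complete. Take any tree-decomposition of G each of whose labels efficiently distinguishes two members of 𝒯; the one-part decomposition is allowed. It has a refinement that efficiently distinguishes 𝒯 and satisfies the following.*

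1. *Each τ ∈ 𝒯 lives at a node t with |V_t| = μ(τ). The star σ_t is maximal in τ, and |A∩V_t| ≤ |A∩B| for all (A,B) ∈ τ.*
2. *Every other node t has degree at most 3, and σ_t covers G. If the edges at t have order at most m, then |V_t| ≤ ⌊3m/2⌋.*
3. *Every edge of order at least k has a label that is linked to a member of 𝒯.*

If 𝒯 is the set of all k-tangles, then (3) says that the adhesion is < k, and a star in τ isolates τ exactly when no other k-tangle contains it. So this case gives Theorem A for graphs with a k-tangle. (Without a k-tangle, Theorem A is classical tangle–tree duality.) The bound 3k−3 in [1] on the size of inessential parts becomes ⌊3(k−1)/2⌋.

The main new case is k = 1, in which one decomposition serves all orders.

**Corollary 2.** *Apply Theorem 1 with k = 1 to all maximal tangles of G. For every m, contracting the edges of order ≥ m leaves a tree-decomposition that efficiently distinguishes the m-tangles and in which every node is of one of three types:*

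- *(a) an m-tangle lives at it;*
- *(b) it is the optimal node of a maximal tangle of order < m;*
- *(c) it has degree at most 3, its star covers G, and its part has at most ⌊3(m−1)/2⌋ vertices.*

*Moreover, the uncontracted decomposition is linked, in the spirit of Thomas [12]: if a directed path has first label r and last label s, and r ≤ x ≤ s, then some edge of the path has order at most |x|.*

The next corollary answers Erde's question. It applies in particular to the canonical decomposition of [9]. The *torso* at t is G[V_t] with every adhesion set at t made complete.

**Corollary 3.** *Let 𝒯 be 1-complete. Suppose a tree-decomposition efficiently distinguishes 𝒯, and each of its labels efficiently distinguishes two members of 𝒯. If no member of 𝒯 lives at t and the edges at t have order at most m, then the torso at t has branch-width at most m.*

Section 7 shows that comparable tangles cannot be optimised simultaneously, and that type (b) cannot be avoided. Section 8 answers the question from [1] about non-distributive universes in the negative.

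The fixed-order proofs apply tangle–tree duality and then shift the resulting tree. This needs the neighbouring tangles to orient all the separations involved, which fails when they have smaller order. Our replacement, and the main new step, is Lemma 9. Section 4 adapts the exchange arguments of [1, Section 4] to mixed orders.

## 2. Tools

The separations form a distributive lattice with (A,B)∧(C,D) = (A∩C, B∪D) and (a∨b)\* = a\*∧b\*. Its least element is o = (∅,V), which is also the empty join. We have

[a∧b] = [a]∩[b],  [a]∪[a\*] = V∪E,  |a∧b| + |a∨b| = |a| + |b|.

A separation a is *small* if a ≤ a\*, that is, if it has the form (A,V). Two separations are *nested* if one is comparable with the other or its inverse; otherwise they *cross*.

We use three standard facts [8].

- Tree-decompositions correspond to trees with labelled oriented edges such that reversal inverts the label, and the labels x,y of distinct edges entering a node satisfy x ≤ y\*. Labels increase along directed paths.
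- A nested set that is closed under inversion and has no small element is the set of labels of a tree-decomposition.
- If b and s cross, every separation nested with both is nested with their *corners*: the meets of b or b\* with s or s\*, and the inverses of these meets.

Let τ be a tangle.

**(T1)** A separation of order < ord τ lies in τ if it is small, lies below an element of τ, or is the join of two elements of τ. This is immediate from the covering axiom.

**(T2)** If a is linked to τ and x ∈ τ, then |x∧a| ≤ |x| and x∧a ∈ τ. Indeed, |x∨a| < |a| would put x∨a in τ, contradicting linkedness.

**(T3)** Suppose τ lives at t. By (T1), every edge of order < ord τ, oriented towards t, has its label in τ. Hence t is unique. If a label a is linked to τ, then its edge points towards t, and all edges between it and t have order at least |a|.

Fix a k-complete set 𝒯. Call a separation d *efficient* if it efficiently distinguishes two members of 𝒯. For each such pair {d,d\*}, fix two members that it efficiently distinguishes, and name them so that

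d\* ∈ θ_d and d ∈ θ_{d\*}.

Efficient separations are not small. Also, **d\* is linked to θ_d**: by (T1), any b ∈ θ_d with b ≥ d\* and |b| < |d| would distinguish θ_d from θ_{d\*}.

For efficient d, call a separation x **d-heavy** if there is no z ∈ θ_d with [x∧d] ⊆ [z]. This makes sense even if θ_d does not orient x. It depends only on x∧d and is preserved when x increases.

**(H1)** If d\*, x, y cover G, then x or y is d-heavy. Otherwise d\* and two further elements of θ_d would cover G. In particular, one of x, x\* is d-heavy, and every x ≥ d is d-heavy.

**(H2)** If x is d-heavy, then |x∨d| ≤ |x|. Otherwise |x∧d| < |d|. Since (x∧d)\* ≥ d\*, linkedness then gives x∧d ∈ θ_d, contradicting heaviness.

**(H3)** If x ≤ d\*, then x is not d-heavy: take z = d\*.

A separation x *respects* a star δ if each d ∈ δ satisfies d ≤ x or d ≤ x\*.

**Lemma 4 (rounding).** *Let τ be a tangle and δ ⊆ τ a star of efficient separations.*

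*(a) Let x ∈ τ. Let δ be partitioned into δ₁, δ₂ so that x is d-heavy for d ∈ δ₁ and x\* is d-heavy for d ∈ δ₂. Put D_j = ⋁δ_j. Then*

x′ := (x∨D₁)∧D₂\* = (x∧D₂\*)∨D₁

*lies in τ, has order at most |x|, and satisfies D₁ ≤ x′ ≤ D₂\*.*

*(b) Suppose r respects δ and lies below some element of τ. Among the b ∈ τ with b ≥ r, one of minimum order respects δ.*

*Proof.* (a) Since δ is a star, D₁ ≤ D₂\*. So the two expressions agree and lie between D₁ and D₂\*.

Starting from x, take meets with the d\* for d ∈ δ₂, one at a time. The inverse increases and so stays heavy; by (H2) the order does not increase. The result x∧D₂\* has the same meet as x with each d ∈ δ₁, so it is heavy for these d. Now take joins with them one at a time. Again the order does not increase. By (T1) we stay in τ throughout.

(b) Take any b ≥ r in τ of minimum order. Put every d ≤ r into δ₁, distribute the remaining elements of δ using (H1), and apply (a) to b. Since r ≤ D₂\*, we have b′ ≥ r. ∎

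The next lemma is a form of the shifting argument of Bellenbaum and Diestel [5], also used in [1].

**Lemma 5 (shifting).** *Let ρ be a star with interior X, and let r ∈ ρ. Let b = (A,B) ≥ r be such that |c| ≥ |b| whenever r ≤ c ≤ b. Then*

ρ^b := {b} ∪ {q∧b\* : q ∈ ρ∖{r}}

*is a star, |q∧b\*| ≤ |q| for all q ∈ ρ∖{r}, and*

|int ρ^b| = |X| − |X∩A| + |b| ≤ |X|.

*Proof.* Clearly ρ^b is a star. For q ≠ r we have r ≤ b∧q\* ≤ b. Hence |b∧q\*| ≥ |b|, and so |q∧b\*| ≤ |q|.

Write r = (A_r,B_r) and Y = int(ρ∖{r}), so that X = Y∩B_r. As B ⊆ B_r,

int ρ^b = B∩(Y∪A) = (X∖A) ∪ (A∩B).

This gives the equality. For the inequality let c = b ∧ ⋀_{q≠r} q\*. Then r ≤ c ≤ b. The first side of c is A∩Y and its second side lies in B_r. Thus |b| ≤ |c| ≤ |A∩X|. ∎

## 3. The tree of tangles

The next lemma is essentially due to Carmesin [7].

**Lemma 6.** *A maximal nested set N of efficient separations distinguishes 𝒯 efficiently.*

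*Proof.* Suppose it fails for P,Q ∈ 𝒯. Among the separations that efficiently distinguish P and Q, choose b crossing as few elements of N as possible, say with b ∈ P and b\* ∈ Q. By the maximality of N, b crosses some s ∈ N. Every corner of b and s crosses fewer elements of N than b does. It therefore suffices to find a corner of order ≤ |b| that distinguishes P and Q.

Suppose |s| ≤ |b|. Then P and Q orient s in the same way, say s ∈ P∩Q. By (H1) and the symmetry between P and Q, we may assume that b is s-heavy. By (H2), |b∨s| ≤ |b|. By (T1), b∨s ∈ P and (b∨s)\* ∈ Q.

Suppose |s| > |b|. Then θ_s and θ_{s\*} orient b in the same way; by symmetry assume both contain b. By (T2), b∧s and b∧s\* have order ≤ |b|. Both lie in P. They cover G together with b\*, so one of them does not lie in Q. ∎

So the decomposition given in Theorem 1 has a refinement T₀ that efficiently distinguishes 𝒯 and has only efficient labels. From now on, T₀ is any decomposition with these two properties.

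**Lemma 7.** *(a) Every τ ∈ 𝒯 lives at a node u_τ of T₀.*

*(b) Let t be a node of T₀, τ ∈ 𝒯 and d ∈ σ_t∩τ. If all edges between t and u_τ have order at least |d|, then d is linked to τ.*

*Proof.* (a) Let m = ord τ. Contract the edges of order ≥ m and orient the others by τ. A sink corresponds to a subtree R of T₀. By (T1), τ orients every edge of order < m towards R.

Suppose R has an edge, with label s. The tangles θ_s and θ_{s\*} have order > m and agree on all separations of order < m. Every label of order < m pointing towards R lies below s or s\*. So it lies in one of these two tangles, and hence in both. Then T₀ does not distinguish τ from θ_s, a contradiction. Thus R is a single node.

(b) The separation d is linked to θ := θ_{d\*}. By (T3), all edges between t and u_θ have order ≥ |d|. Hence so do all edges between u_τ and u_θ. Only these edges can distinguish τ from θ. As T₀ distinguishes 𝒯 efficiently, τ and θ agree on all separations of order < |d|. So d is linked to τ too. ∎

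If t ≠ u_θ, then θ lies behind an element of σ_t: compare the first and last labels on the path from t to u_θ. In particular, the star at u_τ isolates τ.

## 4. Optimal stars

**Lemma 8.** *Let τ ∈ 𝒯 and let σ be the star at u_τ. There is a maximal star ρ in τ that dominates σ and whose interior X has size μ(τ). Moreover, |A∩X| ≤ |A∩B| for all (A,B) ∈ τ, and every element of ρ is linked to τ.*

*Proof.* Call a star in τ *admissible* if it has a d-heavy element for every d ∈ σ. Every isolating star is admissible. Indeed, θ_d ≠ τ lies behind one of its elements r, say r\* ≤ z ∈ θ_d. If [r∧d] ⊆ [z′] for some z′ ∈ θ_d, then z, z′, d\* would cover G.

Choose an admissible star ρ with smallest interior and, subject to this, with as many elements of σ as possible lying below elements of ρ. Then |int ρ| ≤ μ(τ).

Suppose d ∈ σ lies below no element of ρ. Take a d-heavy r ∈ ρ and put b = r∨d. If r ≤ c ≤ b, then c is d-heavy and c∨d = b, so |b| ≤ |c| by (H2). By Lemma 5 and (T1), ρ^b is a star in τ whose interior is no larger than that of ρ.

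For q ∈ ρ∖{r} we have q∧b\* = q∧d\*. This has the same meet as q with every d′ ∈ σ∖{d}. Also b ≥ r and b ≥ d. So ρ^b is admissible, and more elements of σ lie below its elements. This is a contradiction.

Thus ρ dominates σ. Replace ρ by a maximal star in τ that dominates it; this does not enlarge the interior. Every star in τ that dominates σ isolates τ. Hence X = int ρ has size μ(τ).

Suppose that (A₀,B₀) ∈ τ and that Y := A₀∩X has more than |A₀∩B₀| elements. Put r = (Y,V). Then r ≤ (A₀,B₀), r respects σ, and ρ∪{r} is a star with interior X. By Lemma 4(b), there is a b = (A,B) ∈ τ of minimum order above r that respects σ.

By (T1), Lemma 5 applies to ρ∪{r}, r and b, and it gives a star in τ. This star dominates σ, because ρ does and b respects σ. Its interior has size

|X| − |X∩A| + |b| ≤ |X| − |Y| + |A₀∩B₀| < μ(τ),

a contradiction.

Finally, let (A,B) ∈ ρ, so that A∩B ⊆ X. If (A,B) ≤ (C,D) ∈ τ, then |C∩D| ≥ |C∩X| ≥ |A∩B|. So (A,B) is linked to τ. ∎

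## 5. Filling the space between the tangles

A **cell** is a triple (τ,a,δ) such that:

- τ ∈ 𝒯, and a is linked to τ;
- δ is a star of efficient separations d ≤ a, each linked to τ;
- every member of 𝒯 lies behind an element of the star {a\*}∪δ.

A tangle containing s is incomparable with every tangle lying behind s. By k-completeness, every cell therefore satisfies:

**(E)** No tangle of order ≥ k contains {a\*}∪δ.

A **split** of the cell is a pair a₁,a₂ ∈ τ such that:

- a_j < a and |a_j| ≤ |a| for j = 1,2;
- a₁ ≤ a₂\*, and a\*, a₁, a₂ cover G;
- every d ∈ δ lies below a₁ or a₂.

**Lemma 9 (splitting).** *Let (τ,a,δ) be a cell such that |a| ≥ k−1, a is not small, and a ∉ δ. Then it has a split in which a₁ and a₂ are both linked to τ.*

*Proof.* Let τ₀ = {x ∈ τ : |x| ≤ |a|}. This is a tangle of order |a|+1. It contains δ, because each d ∈ δ is linked to τ and lies below a. Put D = ⋁δ and

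Φ = { x ∈ τ₀ : x∨D ≥ a, and x is d-heavy for all d ∈ δ }.

We shall reverse the elements of Φ. By (E) the result is not a tangle, and we round a covering triple in it to a split.

The set Φ is upward closed in τ₀ and contains a. It does not contain o: this follows from (H3) if δ ≠ ∅, and from the fact that a is not small if δ = ∅. It contains no d ∈ δ: otherwise (H3) gives δ = {d}, and then d ≥ a, so a = d.

*Step 1. If x ∈ Φ and d ∈ δ, then (x∧d)\* ∈ θ_d.*

By (H2) and (T1), x∨d ∈ τ. Applying Lemma 4(a) to x∨d with δ₁ = δ gives x∨D ∈ τ and

|x∨D| ≤ |x∨d| ≤ |x| ≤ |a|.

Since x∨D ≥ a and a is linked to τ, equality holds throughout. Hence |x∧d| = |d|, so θ_d orients x∧d. As x is d-heavy, x∧d ∉ θ_d.

*Step 2. A covering triple.*

The set (τ₀∖Φ) ∪ {x\* : x ∈ Φ} orients all separations of order ≤ |a| and contains {a\*}∪δ. As |a|+1 ≥ k, it is not a tangle, by (E). So there are x₁,…,x_p ∈ Φ and y₁,…,y_{3−p} ∈ τ₀∖Φ such that the x_i\* and the y_j cover G. Since τ₀ is a tangle, p ≥ 1.

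If p ≥ 2, define the missing ones among y₁,y₂ to be o. Then y₁ ≤ y₂\*. We can arrange this for p = 1 as well. Since

|y₁∧y₂\*| + |y₂∧y₁\*| = |y₁| + |y₂|,

we may assume |y₁∧y₂\*| ≤ |y₁|. Replacing y₁ by y₁∧y₂\* keeps it in τ₀∖Φ and does not change [y₁]∪[y₂].

For each d ∈ δ, one of y₁,y₂ is d-heavy. Otherwise choose z_j ∈ θ_d with [y_j∧d] ⊆ [z_j] for j ≤ 3−p. We have [(x_i∧d)\*] ⊇ [x_i\*]∪[d\*] and p ≥ 1. So the three separations (x_i∧d)\* and z_j cover G. By Step 1 they all lie in θ_d, a contradiction.

*Step 3. There is a split.*

Partition δ into δ₁,δ₂ so that y_j is d-heavy for d ∈ δ_j, and put D_j = ⋁δ_j. Since y₁\* ≥ y₂ and y₂\* ≥ y₁, Lemma 4(a) applies to both y₁ and y₂. Put

y₁′ = (y₁∨D₁)∧D₂\*,  y₂′ = (y₂∨D₂)∧D₁\*,  a_j = y_j′∧a.

By Lemma 4(a) and (T2), a_j ∈ τ₀ and D_j ≤ a_j. Moreover,

y₁′ = (y₁∧D₂\*)∨D₁ ≤ (y₂\*∧D₂\*)∨D₁ = (y₂′)\*,

so a₁ ≤ a₂\*.

Suppose a₁ = a. Any d ∈ δ₂ would satisfy d ≤ a₁ ≤ d\* and be small, so δ₂ = ∅. Then y₁ is heavy for all of δ and y₁∨D ≥ a, contradicting y₁ ∉ Φ. Thus a₁ < a, and likewise a₂ < a.

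To check covering, let g be a vertex or edge outside [a\*], so that g ∈ [a]. If g ∈ [d] for some d ∈ δ_j, then g ∈ [a_j]. Otherwise g ∈ [D\*]. Since

[x_i\*]∩[D\*] = [(x_i∨D)\*] ⊆ [a\*],

g lies in no [x_i\*]. Hence g ∈ [y_j] for some j, and then g ∈ [y_j∧D\*∧a] ⊆ [a_j]. So a₁,a₂ is a split.

*Step 4. Linkedness.*

Choose a split with |a₁|+|a₂| minimum, and suppose a₁ is not linked to τ. As a₁ respects δ, Lemma 4(b) gives a b ∈ τ of minimum order above a₁ that respects δ. Then |b| < |a₁|. By (T2) we may replace b by b∧a, which also respects δ. Now b < a, because b ≤ a and |b| < |a|.

Since a₁ ≤ b∧a₂\* ≤ b, the minimality of |b| and (T1) give |b∧a₂\*| ≥ |b|. Hence |a₂∧b\*| ≤ |a₂|. We have [b]∪[a₂∧b\*] ⊇ [a₁]∪[a₂], and every d ∈ δ lies below b or a₂∧b\*. So b, a₂∧b\* is a split of smaller total order, a contradiction. The same argument applies to a₂. ∎

A **filling** of a star σ is a tree-decomposition with one designated leaf for each s ∈ σ, such that the edge leaving that leaf has label s, and every other node has degree at most 3 and a star that covers G. A node with star σ can be replaced by a filling of σ, by identifying its edges with the corresponding leaf edges. This preserves all labels and the stars of all other nodes.

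For orders below k−1 we use the known fixed-order lemma. It goes back to Erde [10]. In the form below it is [2, Lemma 3.5], restated as [1, Lemma 3.4], applied to the covering stars with at most three elements. It is not needed when k = 1.

**Lemma B.** *Let σ be a non-empty star of separations of order < k that is contained in no k-tangle. Suppose that for each s ∈ σ some k-tangle θ contains s\* and satisfies |s\*∧x| < k for all x ∈ θ. Then σ has a filling of adhesion < k.*

**Lemma 10.** *For every cell (τ,a,δ), the star {a\*}∪δ has a filling in which all edges have order at most max(|a|, k−1), and every edge of order ≥ k has a label linked to τ.*

*Proof.* We use induction on a in the finite poset of separations. If a is small, then δ = ∅. If a ∈ δ, then δ = {a}. Both statements hold because elements of δ are not small. In either case a single edge labelled a is a filling.

Otherwise, suppose first that |a| < k−1. Then every d ∈ δ has |d| ≤ |a| < k. Lemma B applies by (E) and (T2), using the restrictions of τ and of the θ_d to order < k.

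If |a| ≥ k−1, take a split from Lemma 9 and put δ_j = {d ∈ δ : d ≤ a_j}. These two sets partition δ, as no d is small. Every element of {a\*}∪δ₂ lies below a₁\*, so a tangle lying behind it also lies behind a₁\*. Hence (τ,a₁,δ₁) is a cell, and likewise (τ,a₂,δ₂).

Take a node with incoming labels a\*, a₁, a₂. Glue on the fillings of the two smaller cells along the edges labelled a₁ and a₂. ∎

## 6. Proofs of the main results

**Proof of Theorem 1.** Start with the refinement T₀ from Section 3 and replace its nodes as follows.

*Essential nodes.* Let σ be the star at u_τ, and take ρ from Lemma 8. For r ∈ ρ put δ_r = {d ∈ σ : d ≤ r}. These sets partition σ.

Each (τ,r,δ_r) is a cell. The linkedness conditions follow from Lemmas 8 and 7(b). The tangle τ lies behind r\*. Every other member of 𝒯 lies behind some d ∈ σ, and either d ∈ δ_r or d ≤ r\*.

Replace u_τ by a node with star ρ, with the filling of {r\*}∪δ_r from Lemma 10 glued along each edge r.

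*Other nodes.* Suppose no member of 𝒯 lives at t. Write σ_t = {a\*}∪δ, where a\* ∉ δ has maximum order in σ_t, and let τ = θ_{a\*}. Then a is linked to τ. By (T3), all edges between t and u_τ have order at least |a|. By (T1) and Lemma 7(b), every d ∈ δ is linked to τ. So (τ,a,δ) is a cell. Replace t by the filling from Lemma 10.

The resulting decomposition has all the required properties except possibly the size bound in (2).

*Trimming.* Let t be a node of this decomposition at which no member of 𝒯 lives, with incoming labels a_i = (A_i,B_i). Let P_i be the set of vertices of V_t that lie in A_i and in no other A_j. Since the a_j cover G, every edge at a vertex of P_i lies in G[A_i]. Hence a_i′ = (A_i, B_i∖P_i) is a separation, and a_i′ ≥ a_i.

Subdivide the i-th edge at t by a new node with star {a_i, (a_i′)\*}, so that the labels entering t become the a_i′. These labels still form a covering star. The new node also has a covering star, and its part is A_i∩B_i, which satisfies the size bound. Every vertex remaining in V_t lies in at least two of the at most three adhesion sets at t, so V_t satisfies the bound too. The stars of all other nodes are unchanged.

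It remains to check (3) for the new edges. If |a_i′| ≥ k, then |a_i| ≥ k, so a_i or a_i\* is linked to some τ ∈ 𝒯.

If a_i is linked to τ, then a_i′ ∈ τ, because a_i and (a_i′)\* cover G. Linkedness then forces P_i = ∅.

If a_i\* is linked to τ, then (a_i′)\* ∈ τ by (T1). Suppose (a_i′)\* ≤ (C,D) ∈ τ with |C∩D| < |a_i′|. Then (C∪P_i, D) ≥ a_i\* has order < |a_i|. It lies in τ, because its inverse covers G together with (C,D). This contradicts linkedness. So (a_i′)\* is linked to τ. ∎

**Proof of Corollary 2.** Distinct m-tangles extend to distinct maximal tangles. An edge that distinguishes the latter efficiently has order < m and distinguishes the former efficiently.

Every contracted edge has a label linked to some maximal tangle τ, and ord τ > m. By (T3) the edge is contracted into the node of τ, and the restriction of τ to order < m lives at the resulting node. So every node produced by contraction has type (a). Each remaining node has type (a), (b) or (c) by Theorem 1.

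For the last assertion, suppose that every edge on the path has order > |x|. Let τ₁ and τ₂ be maximal tangles to which one of r,r\* and one of s,s\*, respectively, are linked. If x ∈ τ₁, then r ∈ τ₁ by (T1), and x contradicts the linkedness of r. So x\* ∈ τ₁, and similarly x ∈ τ₂.

Hence some edge between the nodes of τ₁ and τ₂ has order ≤ |x|. But by (T3) these two nodes are joined to the given path by edges of order > |x|, a contradiction. ∎

**Proof of Corollary 3.** Take the given decomposition as T₀. As in the proof of Theorem 1, σ_t has a filling of adhesion ≤ m. Let H be the torso at t, and intersect both sides of every label of the filling with V_t. Every label respects σ_t, so this gives separations of H.

At each node of the filling, the restricted star covers H. At a designated leaf, the incoming label has first side V_t. At any other node, the star covers G and dominates σ_t, so it also covers the added edges of H.

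An (m+1)-tangle of H would orient the edges of the filling, and the star at a sink would contradict the covering axiom. So H has no (m+1)-tangle, and its branch-width is at most m by [11, (4.3)]. ∎

## 7. Two limits on further improvement

### Comparable tangles cannot both have optimal parts

Take a clique K on 20 vertices, a 4-set S ⊆ K and distinct u₁,u₂ ∈ K∖S. Add vertices p₁,p₂,v with N(p₁) = N(p₂) = S∪{v} and N(v) = {p₁,p₂,u₁,u₂}.

Let (A,B) be a separation with K ⊆ B. If its order is at most 4, then A∖B is ∅ or {v}. If its order is 5, then A∖B is {v} or a subset of {p₁,p₂}.

Orienting towards K defines a 5-tangle τ₅ and a 6-tangle τ₆ ⊇ τ₅. There are no other tangles of these orders. Indeed, the edges at v can be covered by two sets of size 3, and the edges at p₁,p₂ by two sets of size at most 5, so no such tangle contains (B,A).

The sets A∖B of distinct members of a star are disjoint and non-adjacent. So the unique smallest interior is V∖{v} for τ₅, and V∖{p₁,p₂} for τ₆. The second set is not contained in the first. Hence no decomposition that is optimal for τ₆ refines one that is optimal for τ₅.

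### Type (b) cannot be avoided

For i = 1,2,3 take disjoint sets S_i, W_i of size 5 and Y_i of size 3, with unions S, W and Y. Let G be the union of the cliques on S_i∪W_j∪W_l and on S_i∪Y_j∪Y_l, for {i,j,l} = {1,2,3}. It has 39 vertices and minimum degree 18.

*The only set Z of at most 15 vertices that disconnects G is S.* Since G−W is connected, W ⊄ Z. As W is a clique, G−Z has a component C ⊆ S∪Y. It meets at most one S_i, since otherwise W ⊆ Z.

Suppose C meets S₁. Then W₂∪W₃ ⊆ Z, so Y₂∪Y₃ ⊄ Z, and C meets Y₂, say. This forces Z = W₂∪W₃∪S₃. But then C contains Y₃ and S₂, a contradiction.

So C ⊆ Y, and C meets Y₁, say. Then S₂∪S₃ ⊆ Z, so C also meets Y₂∪Y₃. Hence Z = S.

*G has two 16-tangles.* Take all small separations of order ≤ 15, together with either s = (S∪W, S∪Y) or s\*. If the edges at a vertex are covered by sets of size ≤ 15, that vertex lies in at least two of them. So three small separations cannot cover G, since 2·39 > 45. Two cannot cover the edges at Y, since 2·9+15 > 30, and similarly for W. Thus both choices are tangles, and only s and s\* distinguish them.

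*G has no 17-tangle.* The separation n_i = (S_i∪N(S_i), V∖S_i) has order 16. Its inverse covers G together with the two defining cliques that contain S_i, of sizes 15 and 11. So a 17-tangle would contain n₁,n₂,n₃. But these cover G.

Every decomposition that distinguishes the two 16-tangles has S as an adhesion set. Once S is made complete, S∪W induces a graph of minimum degree 24. The union of the torsos is a clique-sum of the torsos, so some torso has tree-width at least 24. Its part has at least 25 > ⌊3·16/2⌋ vertices. Hence type (b) cannot be omitted from Corollary 2 for m = 17.

This torso has branch-width at least 17, by the inequality tw+1 ≤ max(⌊3·bw/2⌋, 2) of [11, (5.1)]. So in Erde's question it matters that "inessential" means "home to no member of 𝒯". A torso that is merely home to no m-tangle may be forced to have branch-width ≥ m.

## 8. Distributivity is necessary in the abstract theorem

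This section is independent of the others and uses the terminology of [1, Section 2]. Let S be a submodular system of oriented separations in a universe, and put

𝒯′ = { {x,y} ⊆ S : x ≤ y\* and x\*∧y\* is small }.

Let ℱ ⊇ 𝒯′ be a *friendly* set of stars. This means that ℱ contains {x\*} for every small x ∈ S, that all ℱ-tangles are profiles, and that ℱ is closed under shifting.

If the universe is distributive, [1, Theorem 1.3] gives a nested set whose inessential nodes lie in ℱ and whose essential nodes are maximal stars in their ℱ-tangles. Section 5 of [1] leaves open whether distributivity is needed. It also leaves open whether a tangle P always has a maximal star that is *closely related* to P, meaning that x∧y ∈ S for all x in the star and all y ∈ P.

**Theorem 11.** *There are a submodular separation system S in a finite universe and a friendly ℱ ⊇ 𝒯′ with exactly one ℱ-tangle P, for which no such nested set exists. Moreover, no maximal star in P is closely related to P.*

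*Proof.* **Construction.** For i ∈ ℤ/3 let Q_i = {a_i,b_i,t_i,u_i,m_i}, ordered by a_i,b_i < t_i,u_i < m_i. Let P be the disjoint union of the posets Q_i and four single points c₁,…,c₄, with a least element 0 added. Let ⊥ be the symmetric relation on P given by:

- 0 ⊥ x for all x, and c_j ⊥ x for all x ≠ c_j;
- a_i ⊥ b_i;
- x ⊥ y for x ∈ {a_i,b_i,t_i} and y ∈ Q_{i−1}.

This relation is preserved when an element is decreased. Let S be the disjoint union of P and an order-reversed copy P\*, with x ≤ y\* if and only if x ⊥ y, for x,y ∈ P. No element of P\* lies below an element of P. The only small element of S is 0.

As the universe take the Dedekind–MacNeille completion of S. The involution extends to it, and it preserves all meets and joins that exist in S.

**S is submodular.** Two elements of P have a meet in S unless they are t_i,u_i. These have the join m_i, because u_i and m_i are ⊥-related to the same elements. Pairs in P\* are dual.

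For x,y ∈ P, the meet x∧y\* exists in S if {z ≤ x : z ⊥ y} has a greatest element. This fails only for x = u_i and y ∈ Q_{i−1}. In that case y∧x\* = 0, so x∨y\* ∈ S.

**P is a profile.** It is downward closed, and hence consistent. For x,y ∈ P, at least two of the c_j lie below x\*∧y\*. So x\*∧y\* is neither in P nor small.

**The set ℱ.** Call a star *exceptional* if it has the form {t_i\*}∪R with R ⊆ {0,a_i,b_i}. Let ℱ consist of all stars that are neither exceptional nor contained in P.

Then {0\*} ∈ ℱ. An ℱ-tangle contains every m_i and c_j, so by consistency P is the only ℱ-tangle. No member of 𝒯′ is contained in P, by the previous paragraph. None is exceptional, because for y ∈ {0,a_i,b_i} the element t_i∧y\* lies above a_i or b_i and so is not small. Thus 𝒯′ ⊆ ℱ.

**ℱ is closed under shifting.** Let s emulate a non-trivial e. That is, s ≥ e ≠ 0, and s∨z ∈ S for all z ∈ S with z ≥ e. Let σ ∈ ℱ contain some x ≥ e. We show that the star

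σ′ = {x∨s} ∪ {y∧s\* : y ∈ σ∖{x}}

lies in ℱ.

If σ′ ⊆ P, then x,s ∈ P. Take y ∈ σ∩P\*. Then y\*, s and (y\*∨s)\* all lie in P, which is impossible in a profile.

Suppose σ′ is exceptional, with index i. We omit this index from the notation. There are two cases.

*Case 1: t\* = x∨s.* If x ≤ u\*, then emulation gives t\*∨u\* = s∨u\* ∈ S, which is false. The remaining possibilities for x ≤ t\* are x = t\* and x ∈ Q_{i−1}.

If x = t\*, then t ∈ σ, since σ is not exceptional. If x ∈ Q_{i−1}, then σ contains some z\* with x ≤ z ∈ P; hence z ∈ Q_{i−1} and t ≤ z\*. Either way, some y ∈ σ∖{x} satisfies y ≥ t. Then y∧s\* ≥ t. But no element of the exceptional star σ′ lies above t.

*Case 2: x∨s ∈ {0,a,b}, and t = y\*∨s for some y ∈ σ∖{x}.* Since a∨b ≤ u, no two of 0,a,b have join t. So y = t\*. As σ is not exceptional, t ∈ σ. But x ≠ 0, so x ∈ {a,b}, and x ≰ t\*. This contradicts that σ is a star.

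Hence ℱ is friendly.

**Conclusion.** A star in P that contains u_i or m_i is dominated by the star {m_i,t_{i+1},c₁,…,c₄}. Every other star in P is dominated by the star {t₀,t₁,t₂,c₁,…,c₄}. So every maximal star contains some t_i. Since t_i∧u_i ∉ S, no maximal star is closely related to P.

Now suppose a nested set has a maximal star of P as a node, and let t_i belong to this star. The node at the other end of the edge t_i consists of t_i\* and elements strictly below t_i. It is inessential and exceptional, so it is not in ℱ. ∎
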